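\documentclass[11pt]{article}
\usepackage{times,fullpage,amsmath,amsthm,amssymb,hyperref}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{problem}{Problem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OO}{\widehat{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\first}{\mathop{\rm first}}

\title{Convex Polygon Containment:\\ From Exponent 3 to Exponent 5/2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a convex $k$-gon $P$ and a convex $n$-gon $Q$, we want to decide whether $P$ fits inside $Q$ after a rigid motion, or to find the largest similar copy of $P$ that fits. For $k=n$, the best time bound has been cubic since the work of Chazelle (1983). Chan and Hair (2024) obtained near-linear time for constant $k$, and asked whether $O(kn^{1+\eps})$ time is possible for all $k$.

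We give an algorithm with expected running time $O(kn^{3/2+\eps})$, for all $k$ and arbitrary real coordinates. We also prove a conditional lower bound. Under the combinatorial clique hypothesis, combinatorial algorithms need $(kn\sqrt{\min\{k,n\}})^{1-o(1)}$ time. For such algorithms, the answer to Chan and Hair's question is therefore conditionally negative, and the exponent for two $n$-gons is $5/2$.

The algorithm rests on a structural theorem. The silhouette of a generic 4-polytope with $n$ facets, under projection to a plane, may have $\Omega(n^2)$ edges, but it always consists of $O(n^{3/2+\eps})$ planar paths.
\end{abstract}

\section{Introduction}

This paper is about one of the oldest placement problems in computational geometry.

\begin{problem}\label{prob}
Let $P$ be a convex $k$-gon and $Q$ a convex $n$-gon. (i)~Decide whether some translation and rotation places $P$ inside $Q$. (ii)~Allowing scaling as well, find the largest placement of $P$ inside $Q$.
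\end{problem}

Four earlier papers are the most relevant.
\begin{enumerate}
\item Chazelle~\cite{Cha} solved Problem~\ref{prob}(i) in $O(kn^2)$ time in 1983.
\item Agarwal, Amenta, and Sharir~\cite{AAS} solved Problem~\ref{prob}(ii) in $O(kn^2\log n)$ time in 1998. Write a similarity as $p\mapsto sp+z$ with $s,z\in\mathbb{C}=\R^2$. The feasible pairs $(s,z)$ form a 4-polytope, over which we maximize $|s|$. They constructed this polytope and showed that its worst-case complexity is $\Theta(kn^2)$. Even its \emph{shadow} in the $s$-plane can be that complex~\cite{Bae}.
\item Chan and Hair~\cite{CH} showed in 2024 that one need not visit every vertex. They obtained $O(n\,\mathrm{polylog}\,n)$ time for $k=3$ and $O(k^{O(1/\eps)}n^{1+\eps})$ time in general, an improvement when $k$ is below a small power of $n$. Their main open question was whether $O(kn^{1+\eps})$ time can be achieved.
\item Choi and Choi~\cite{CC} recently proved that for $k=3$ the \emph{silhouette}, the cycle of edges that projects to the boundary of the shadow, splits into $O(n)$ planar paths.
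\end{enumerate}

None of these gives a subcubic bound for two $n$-gons. In the other direction, Barequet and Har-Peled~\cite{BH} proved that Problem~\ref{prob}(i) is 3SUM-hard. This suggested only a quadratic lower bound, and the 3SUM hypothesis has since been refuted~\cite{AV}.

\paragraph{New results.}
We solve Problem~\ref{prob}(ii), and hence (i), in $O(kn^{3/2+\eps})$ expected time on the real RAM, for any constant $\eps>0$ (Corollary~\ref{cor:main}). For $k=n$ this is $O(n^{5/2+\eps})$. The algorithm is \emph{combinatorial} in the usual informal sense: it uses neither fast matrix multiplication nor related algebraic methods.

The \emph{combinatorial clique hypothesis} (see, e.g.,~\cite{ABV}) says that for no constants $K\ge3$ and $\eps>0$ can a combinatorial algorithm detect a $K$-clique in an $N$-vertex graph in $O(N^{K-\eps})$ time. Even for $K=3$, only subpolynomial savings are known~\cite{CLW}. Under this hypothesis, we show that combinatorial algorithms for Problem~\ref{prob}(i) need $(kn\sqrt{\min\{k,n\}})^{1-o(1)}$ time whenever $k$ is a fixed power of $n$ (Theorem~\ref{thm:lower}). This excludes a combinatorial $O(kn^{1+\eps})$ algorithm, and it matches our upper bound when $k\ge n$.

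\paragraph{New approach.}
Splitting the orientations into $O(k)$ ranges leaves $O(k)$ instances of the following problem. A \emph{wedge} is a closed cone in the $s$-plane with apex at the origin and angle less than $\pi$.

\begin{problem}\label{shadow}
Let $H$ be a set of $n$ halfspaces in $\R^4=\{(s,z)\}$ whose intersection is bounded and has the origin in its interior. Let $\Sigma$ be its projection to the $s$-plane. Given $H$ and a wedge $W_0$, find a point of $\Sigma\cap W_0$ of largest norm.
\end{problem}

For fixed $s$, each constraint is a halfplane in the $z$-plane whose slope does not depend on $s$. We treat the unknown curve $\partial\Sigma$ as a time axis. It may have quadratically many edges, but it is convex, so an affine function of $s$ changes sign only twice along it.

This has two consequences. First, the moving halfplanes can be organized into a few convex chains (Section~\ref{sec:chains}). Second, the times at which two chain edges are in use cannot interleave much. Kraft's inequality turns this into a decomposition of $\partial\Sigma$ into $O(n^{3/2+\eps})$ \emph{fans}, along each of which two constraints stay tight (Section~\ref{sec:fans}). We then search all the fans together, without listing their vertices (Section~\ref{sec:search}). Covering many contact triples by few pairs is an idea of Chan and Hair~\cite{CH}, and fans generalize the planar paths of Choi and Choi~\cite{CC}. Their arguments use the angles of a triangle, whereas ours apply to any 4-polytope.

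\paragraph{Preliminaries.}
The notation $O^*$ hides a factor $n^\eps$, where the constant $\eps>0$ can be made arbitrarily small. We take the coefficients of $H$ to be generic. Symbolic perturbation~\cite{Yap} justifies this, since each of our tests has bounded algebraic degree in $O(1)$ input numbers and the optimum is continuous in $H$.

Write $z=(x,y)$. At a given $s$, constraint $h$ is bounded by a line $y=m_hx+g_h(s)$ with $g_h$ affine. Its \emph{kind} is \emph{upper} if it bounds $y$ from above, and \emph{lower} otherwise. The slopes are distinct, and no five lines are ever concurrent. The lines of $a$ and $b$ meet at a point $z_{ab}(s)$, which is affine in $s$. The lines of $a,b,c$ are concurrent exactly when $s$ lies on a certain line $\ell_{abc}$.

A triple is \emph{spanning} if its member of middle slope differs in kind from both others. A spanning triple $\{a,b,c\}$ is feasible at $s$ iff $z_{bc}(s)$ satisfies $a$, and such $s$ form a halfplane bounded by $\ell_{abc}$. Other triples are always feasible. By Helly's theorem, $\Sigma$ is the intersection of these halfplanes.

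For $s\in\partial\Sigma$ there is exactly one feasible point $z(s)$. The constraints whose lines contain it are \emph{tight}. Inside an edge of $\Sigma$ they form a spanning triple, the \emph{basis} of the edge. At a vertex four constraints are tight, namely those in the two adjacent bases. To \emph{cut} $\partial\Sigma$ by a line $\ell$ is to place cut points at the endpoints of $\ell\cap\Sigma$.

The \emph{envelope} of a set of constraints of one kind is the boundary of the intersection of their halfplanes. The set is a \emph{chain} at $s$ if every line touches the envelope. Each member then has an \emph{edge}, possibly a single point, and the edges appear in slope order. A set is a chain iff every three consecutive members form one, and for three members this is a linear inequality in $s$.

\section{Organizing the Constraints into Chains}\label{sec:chains}

\subsection{The Chain Lemma}

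Suppose that $n^{O(1)}$ \emph{marks} are given on the boundary of a convex polygon, each with a supporting line. We always add four marks with axis-parallel supporting lines. Consecutive marks delimit \emph{elementary arcs}. Over the elementary arcs in each of the four quarters of the boundary, build a balanced tree of degree $r$, a large constant.

A node $\nu$ represents an arc $\gamma_\nu$. The chord of this arc and the supporting lines at its ends bound a possibly degenerate triangle $\Delta_\nu\supseteq\gamma_\nu$, which contains the triangles of the children. The outer sides of sibling triangles form a convex path. Hence:
\begin{quote}
$(*)$ For any linear inequality, at most two of a set of sibling triangles contain both a point that satisfies it and a point that violates it.
\end{quote}

\begin{lemma}[Chain Lemma]\label{lem:chain}
Given the trees and $X\subseteq H$, in $O^*(|X|)$ time we can assign to each node $\nu$ a set $X_\nu$ and $O^*(1)$ sorted lists, all empty at nodes that we do not visit, such that:
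\begin{enumerate}
\item A root has $X_\nu=X$ and no lists. The set and lists of any other node are contained in its parent's set. All sets and lists together have size $O^*(|X|)$.
\item Each list of $\nu$ is a chain at every $s\in\Delta_\nu$.
\item If $h$ touches the envelope of its kind in $X$ at some $s\in\Delta_\nu$, then $h$ belongs to $X_\nu$, or to a list of $\nu$ or of an ancestor of $\nu$.
\end{enumerate}
\end{lemma}
\begin{proof}
We handle each kind separately, from the roots down. Consider a node $\nu$ with $X_\nu\ne\emptyset$. For $h\in X_\nu$, let $\sigma_h(s)\ge0$ be the smallest vertical distance between its line and the envelope of $X_\nu$. This function is convex, so its zero set $V_h$ is convex. We must account for $h$ in each child whose triangle meets $V_h$.

Minimizing $\sigma_h$ over a line or segment is an extreme-point query on a 3-dimensional polyhedron that does not depend on $h$. It takes logarithmic time after near-linear preprocessing~\cite{DK}. So we can find the set $J(h)$ of children whose triangle's boundary meets $V_h$. If $J(h)\neq\emptyset$, then $V_h$ meets no other child's triangle.

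If $J(h)=\emptyset$, then $V_h$ may still lie in the interior of one triangle. When the minimum of $\sigma_h$ on a line is positive, the dual solution gives a subgradient orthogonal to the line and thereby excludes one side, as in~\cite{Meg}. Applying this to the sides of all the triangles singles out at most one child. We put $h$ in that child's set.

Now take together all constraints with the same $J=J(h)\ne\emptyset$. Sort them by slope and divide them into consecutive \emph{couples}. A leftover constraint becomes a singleton list in each child of $J$. Two couples are \emph{compatible} in a child if their union is a chain throughout its triangle. Any three of our constraints form a chain somewhere in every triangle of $J$, since the middle one touches the envelope there. By $(*)$, two couples are incompatible in at most four children of $J$.

Store the couples in the nodes of a binary search tree of height at most $d=\lceil\log_2n\rceil$. For a couple $e$ and a child in $J$, call a depth \emph{bad} if $e$ is incompatible with its ancestor at that depth. Fix a small constant $\delta>0$. If more than $\delta d$ depths are bad, put $e$ in the child's set. This happens in at most $4/\delta$ children. Otherwise give $e$ a \emph{signature}: its own depth, its bad depths, and the turns that its search path takes at the bad depths. The number of signatures is at most
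\[ (d+1)\sum_{i\le\delta d}\binom di2^i=O(n^\eps) \]
for small $\delta$. (This is the count familiar from binary search with errors~\cite{Riv}.)

Let $e<e'$ have the same signature in a child. Their search paths diverge at a couple $e''$ between them, and its depth is bad for neither. Every three consecutive members of $e\cup e''\cup e'$ therefore form a chain, so $e$ and $e'$ are compatible. Consequently all couples with one signature form a chain throughout the triangle, and we make them a list.

A child receives $O(2^rn^\eps)$ lists. From one level to the next, the total size of the sets grows by a factor of at most $4/\delta$. There are $O(\log_rn)$ levels, so the overall growth is $O(n^\eps)$ for large $r$.
\end{proof}

From now on we call the lists \emph{chains}. A chain of $\nu$ is \emph{alive} on $\gamma_\nu$. An elementary arc is \emph{clean} if its leaf has $X_\nu=\emptyset$. All but $O^*(n)$ elementary arcs are clean.

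\subsection{Approaching the Shadow from Outside}

Fix an ordering of $H$, and compare triples by their latest member, then their second latest, then their earliest. For a nonempty set $\Lambda$ of triples, $\first(\Lambda)$ denotes the smallest one.

\begin{lemma}\label{lem:first}
Given an ordering of $H$ and $M=n^{O(1)}$ marks on a convex polygon, we can find the first infeasible triple at each mark, if there is one, in $O^*(n+M)$ total time.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:chain} to each dyadic range of the ordering. At a mark, the region feasible for a prefix is the intersection of the regions of $O^*(1)$ chains and of the halfplanes in $O(\log n)$ leaf sets. All leaf sets together have size $O^*(n)$. For $g$ convex polygons stored in sorted arrays, a common point can be found or ruled out in $O(g\log^2n)$ time~\cite{Rei}.

Three binary searches now suffice. Find the last member $a$ of the shortest infeasible prefix, then the last member $b$ of the shortest prefix that is infeasible together with $a$, and then likewise $c$ together with $a,b$.
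\end{proof}

Let $\Omega\supseteq\Sigma$ be a convex polygon, and suppose that we have $N$ interior-disjoint wedges, each meeting $\partial\Omega$ in one segment. Let $\Lambda(W)$ be the set of triples that are infeasible somewhere on the segment of $W$, or equivalently at one of its endpoints.

A \emph{refinement step} draws $\Theta(\log n)$ fresh random orderings and computes $\first(\Lambda(W))$ for each ordering and each $W$ with $\Lambda(W)\ne\emptyset$. It intersects $\Omega$ with the halfplanes of these triples, and splits the wedges at the new vertices. By Lemma~\ref{lem:first} it takes $O^*(n+N+|\Omega|)$ time. It creates $O(N\log n)$ vertices and wedges.

\begin{lemma}\label{lem:depth}
With high probability, every wedge that results from $C\log^3n$ successive refinement steps has $\Lambda(W)=\emptyset$, for a suitable constant $C$. Wedges may be discarded between steps, and we assume that their number stays polynomial.
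\end{lemma}
\begin{proof}
Suppose that $W'$ comes from $W$ in one step. Its segment lies in the convex hull of the origin and the old segment, so $\Lambda(W')\subseteq\Lambda(W)$. Also, $\Lambda(W')$ contains none of the sampled triples. The sets of triples defined by segments have bounded VC-dimension. By the $\eps$-net theorem~\cite{HW}, with high probability every such pair satisfies
\[ \Pr[\first(\Lambda(W))\in\Lambda(W')]\le1/2, \]
where the probability is over a new random ordering. Thus, for nonempty sets $\Lambda_1\supseteq\dots\supseteq\Lambda_D$ arising in successive steps, the expected number of distinct triples $\first(\Lambda_i)$ is at least $(D-1)/2$.

On the other hand, for any fixed nested families of $d$-element sets, this expectation is $O(\log^dn)$. We use backwards analysis~\cite{Sei} and induction on $d$, the case $d=0$ being trivial. Fix the set of the first $p$ elements, and take the largest $i$ for which it contains a member of $\Lambda_i$. The $p$th element can be the latest element of some $\first(\Lambda_j)$ only if it lies in that member. This has probability at most $d/p$. Given the $p$th element, the earlier ones are still in random order, and the induction hypothesis applies to the $(d-1)$-sets that complete it. Summing over $p$ proves the bound, and so $D=O(\log^3n)$.
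\end{proof}

Rays are wedges too. Refining a scratch copy of $\Omega$ therefore finds the points where $N$ given rays from the origin hit $\partial\Sigma$, with supporting lines, in $O^*(n+N+|\Omega|)$ time. Applying Lemma~\ref{lem:chain} with these points as marks, we also find $z(s)$ and the tight constraints at each of them, by the algorithm of~\cite{Rei} and a binary search in each chain.

\section{Decomposing the Boundary into Fans}\label{sec:fans}

Fix marks on $\partial\Sigma$ and apply Lemma~\ref{lem:chain} with $X=H$. Also fix a balanced binary tree whose leaves are the slopes of $H$. Its nodes define the \emph{canonical intervals} of slopes. The cuts in this section are used only in the analysis.

\subsection{Covering Tight Triples by Pairs}

Regard each occurrence of a constraint in a chain as a separate \emph{copy}. There are $O^*(n)$ copies. At each vertex of $\Sigma$ in the interior of a clean arc, choose an alive copy of each of the four tight constraints. An \emph{event} is such a vertex together with three of its four copies. The point $z(s)$ lies on the edges of all three.

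\begin{lemma}[Pair Lemma]\label{lem:pair}
There is a set $\Pi$ of $O^*(n^{3/2})$ pairs of copies such that every event contains a pair from $\Pi$.
\end{lemma}
\begin{proof}
Take a maximal set $T$ of events of which no two share a pair, and let $\Pi$ consist of their pairs. It suffices to bound $|T|$. The events of $T$ occur at distinct vertices.

List the copies of each event by increasing slope. Label each chain by the depth of its node and its index at that node, so that at most one chain of each label is alive at an event. At the cost of an $O^*(1)$ factor, assume that all events in $T$ agree in their three labels, and in the depths of the three pairwise lowest common ancestors in the slope tree.

Fix $\tau\in T$ and two of its copies $a\in A$ and $b\in B$, where $A,B$ are their chains and $m_a<m_b$. Let $T_a$ consist of the other events having $a$ in the same position as $\tau$ does, and define $T_b$ likewise. These sets are disjoint. We claim:
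\begin{quote}
There are $O(1)$ cut points such that no open arc between consecutive cuts meets both $T_a$ and~$T_b$.
\end{quote}

Cut at the ends of the arcs of $A$ and $B$. Only the portion where both are alive matters. Shear the $z$-plane so that the lowest common ancestor of $m_a$ and $m_b$ separates negative from positive slopes. Write $a^-,a^+$ and $b^-,b^+$ for the left and right endpoints of the two edges.

At an event of $T_a$, the point $z$ lies on the edge $a$ and on an edge $b'\ne b$ of $B$. By the agreement of depths, $b'$ has positive slope. Hence $z$ is weakly southwest of $b^-$ or northeast of $b^+$. Similarly, at an event of $T_b$, the point $z$ lies on the edge $b$ and is weakly northwest of $a^-$ or southeast of $a^+$.

In the southwest and northwest cases, for instance, we get
\[ x(a^-)\le x(z)\le x(b^-)\ \text{ at the first event},\qquad x(b^-)\le x(z)\le x(a^-)\ \text{ at the second}. \]
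So $x(a^-)-x(b^-)$ vanishes at or between the two events. The other three combinations give the same conclusion for $y(a^+)-y(b^-)$, $y(a^-)-y(b^+)$, or $x(a^+)-x(b^+)$. In each case one endpoint is defined by two lines of negative slope and the other by two lines of positive slope. By genericity, the difference is a nonconstant affine function of $s$. Cutting by the zero lines of these functions proves the claim.

Now put the events of $T$, in boundary order, at the leaves of a binary tree of height $d=\lceil\log_2|T|\rceil$. At most $d$ subtrees hang off the path to $\tau$. For $i=1,2,3$, let $\beta_i(\tau)$ count those containing an event with the same $i$th copy as $\tau$. These subtrees span disjoint arcs, so by the claim only $O(1)$ of them are counted more than once. Thus
\[ \beta_1(\tau)+\beta_2(\tau)+\beta_3(\tau)\le d+O(1). \]
The events with a given $i$th copy span a subtree in which $\tau$ has $\beta_i(\tau)$ branching ancestors. By Kraft's inequality, their values $2^{-\beta_i(\tau)}$ sum to at most $1$. Therefore
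\[ |T|\cdot2^{-d/3-O(1)}\ \le\ \sum_{\tau\in T}\sum_{i=1}^32^{-\beta_i(\tau)}\ =\ O^*(n), \]
which gives $|T|^{2/3}=O^*(n)$.
\end{proof}

\subsection{From Pairs to Fans}

A \emph{block} of a node $\nu$ is a nonempty set $X_\nu\cap I$ of size at most $\sqrt n$, consisting of the members of $X_\nu$ with slope in a canonical interval $I$. Over all blocks $G$,
\begin{equation}\label{eq:blocks}
\sum_G|G|^2\ \le\ \sqrt n\cdot O(\log n)\sum_\nu|X_\nu|\ =\ O^*(n^{3/2}).
\end{equation}
A \emph{candidate} for an elementary arc is a triple $(b,c,F)$ such that
\begin{itemize}
\item $F$ consists of all the constraints of one kind in a block of a node on the path to the arc's leaf;
\item $\{a,b,c\}$ is spanning for every $a\in F$; and
\item at each end of the arc, $b$, $c$, and some member of $F$ are tight.
\end{itemize}
An arc has $O(\log^2n)$ candidates, which are easily listed from the tight constraints at its ends. The arc is a \emph{fan} if, for some candidate, every basis along it has the form $\{a,b,c\}$ with $a\in F$.

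\begin{theorem}\label{thm:fan}
All but $O^*(n^{3/2})$ elementary arcs are fans.
\end{theorem}
\begin{proof}
We place $O^*(n^{3/2})$ cut points so that each clean arc with no cut in its interior is a fan. An open arc between consecutive cuts is called a \emph{period}.

\emph{Step 1: confining the slopes.}
For each node $\nu$, the maximal canonical intervals with $|X_\nu\cap I|\le\sqrt n$ partition the slopes, with $O(|X_\nu|\log n/\sqrt n)$ breakpoints. They divide each chain of each child of $\nu$ into \emph{parts}. Call the vertex between two consecutive parts a \emph{joint}. There are $O^*(\sqrt n)$ joints in total. Cut at the ends of the arc of every chain, and by $\ell_{aa'b}$ for every joint $z_{aa'}$ and every other $b\in H$. In a period, the alive chains are fixed, and so is the set of constraints violated by each joint.

We claim that $z(s)$ visits only $O(1)$ parts of each alive chain during a period. Fix $s_0$ in the period and a tight spanning triple there. Every point other than $z(s_0)$ violates a member of the triple. Set aside the first and last parts, the parts that meet one of the three lines at $s_0$, and the parts whose slope range contains one of the three slopes. These are $O(1)$ parts. Any other part violates a single member $b$ of the triple along its whole length at $s_0$. Its two joints then violate $b$ throughout the period. The slack of $b$ is monotone along the part, so the whole part stays infeasible. This proves the claim.

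For a period, take a partition $\II$ of the slopes into $O^*(1)$ canonical intervals, each contained in or disjoint from the interval of every visited part. The sets $X_\nu$ behind these parts are nested. For $I\in\II$, choosing the largest such set among the visited parts whose interval contains $I$ gives:
\begin{quote}
$(**)$ The constraints with slope in $I$ that are tight somewhere on the clean portion of the period all lie in one block $X_\nu\cap I$, where $\gamma_\nu$ contains the period.
\end{quote}
This remains true when the period or the partition is refined.

\emph{Step 2: bases inside a block.}
Cut at both ends of every edge of $\Sigma$ whose basis is contained in a block $G$. Such a basis defines an edge of the 4-dimensional polyhedron of $G$, which has $O(|G|^2)$ edges. So (\ref{eq:blocks}) bounds the number of these cuts.

\emph{Step 3: active pairs.}
A pair $(a,b)\in\Pi$ is \emph{active} at $s$ if both chains are alive and $z_{ab}(s)$ lies on both edges. Cutting by at most four lines per pair makes the set of active pairs constant in each period.

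Say that $\II$ \emph{separates} two constraints if they differ in kind or lie in different intervals. Let $S(\II)$ be the set of constraints that occur in active pairs separated by $\II$. To bound its size, fix $s$ and split the alive chains by $\II$ into $O^*(1)$ pieces. Two pieces of different kinds meet at most twice, and two pieces with disjoint slope ranges meet at most once. Each meeting point is on at most four lines. Hence $|S(\II)|=O^*(1)$. By Lemma~\ref{lem:pair}, any event in the period whose constraints are pairwise separated has two of them in $S(\II)$.

Put $S=S(\II)$. Refine $\II$ to a partition $\II'$ into $O^*(1)$ canonical intervals in which each member of $S$ is alone, and put $S'=S(\II')\supseteq S$. Finally, cut the period by $\ell_{abc}$ for all triples in $S'$. This adds $O^*(1)$ cuts per period.

\emph{Step 4: the uncut arcs.}
Let $\gamma$ be a clean elementary arc with no cut in its interior. If $\gamma$ has no interior vertex, it is a fan with a singleton block of the root. Otherwise every edge along $\gamma$ ends at an interior vertex, so by Step~2 no basis along $\gamma$ is contained in a block.

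Every such basis is pairwise separated by $\II$. Indeed, if two members had the same kind and interval, the third slope would lie between theirs, and $(**)$ would put all three in a block. So every basis has two members in $S$. By the last cuts, at most two members of $S'$ are tight at an interior vertex. It follows that the same two constraints $b,c\in S$ belong to all bases along $\gamma$, and that no third member is in $S'$.

Let $a,a'$ be the third members of consecutive bases. The event $\{a,a',b\}$ has just one member in $S'$, and $\II'$ separates $b$ from every other constraint. Hence $\II'$ does not separate $a$ from $a'$. All third members therefore have one kind and lie in one interval $I\in\II'$, which contains neither $m_b$ nor $m_c$. Every constraint of that kind in $I$ is spanning together with $b,c$, and $(**)$ supplies the block.
\end{proof}

The part of the silhouette above a fan lies in the 2-face where $b$ and $c$ are tight. If we place marks greedily, ending each arc with the first edge that makes its silhouette path nonplanar, Theorem~\ref{thm:fan} yields the statement in the abstract.

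\section{Searching the Fans}\label{sec:search}

\subsection{Comparing Two Ordered Families in $\R^3$}

We need a subroutine related to the comparison of two polyhedral terrains~\cite{CEGS94}. It recurses on a vertex cover of the pairs that are still undecided. Covers of this kind also appear in recent work on Euclidean minimum spanning trees~\cite{EMST}.

A set in $(t,x,y)$-space is \emph{upward closed} if increasing $y$ never leaves it. All curves and sets below are semialgebraic of constant complexity. We use semialgebraic cuttings~\cite{CEGS91,AM} in the following form. Take a family of such sets with $O(1)$ real parameters, $m$ curves, and a constant $\eta>0$. In $O(m)$ expected time, the parameter space can be partitioned into $\eta^{-O(1)}$ cells, \emph{each of complexity independent of $\eta$}, so that for each cell, all but $\eta m$ curves meet either all or none of its sets.

\begin{lemma}\label{lem:compare}
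Let $X$ consist of $m$ continuous curves $(t,x_i(t),y_i(t))$ over a common $t$-interval, with $x_1\le\dots\le x_m$. Let $Y$ consist of $m'$ upward closed sets lying over pairwise disjoint subintervals. We can report the members of $Y$ that meet a curve in $O((m+m')^{1+\eps})$ expected time.
\end{lemma}
\begin{proof}
We use constants $r\ll r'\ll1/p$, to be fixed later. If $m<r'$ or $m'<r$, use brute force. Otherwise divide the $t$-axis into $r$ \emph{slabs} that split $Y$ evenly, and divide the curves evenly into $r'$ consecutive \emph{strips}.

Compute a cutting with parameter $p$. If some curve meets all the sets of a cell, report the members of $Y$ in that cell. For every other $j\in Y$, let $U_j$ be the union of all sets in its cell, clipped to its slab. This set contains $j$, is upward closed, has complexity independent of $p$, and meets at most $pm$ curves.

Form a bipartite graph. Its left vertices are the pairs (curve, slab), of weight $1/(r^\eps m)$. Its right vertices are the pairs (member of $Y$, strip), of weight $1/(r'^\eps m')$. Whenever curve $i$ meets $U_j$, join $(i,\text{slab of }j)$ to $(j,\text{strip of }i)$. There are only $O(1)$ distinct neighborhoods, so a minimum-weight vertex cover can be found in linear time. We show below that its weight is at most $1$.

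For each slab, recurse on its members of $Y$ and the curves paired with it in the cover. For each strip, recurse on its curves and the members of $Y$ paired with it. No intersection is missed. Let $\Phi=(m+m')(mm')^{2\eps}$. The values of $\Phi$ for the subproblems sum to at most
\[ \bigl(r^\eps(2/r)^{2\eps}+r'^\eps(2/r')^{2\eps}\bigr)\Phi\le\Phi/2. \]
The expected time is thus $O(\Phi)$, and we rescale $\eps$.

It remains to bound the weight. Suppose that it exceeds $1$. By LP duality for bipartite vertex cover, there is a probability distribution $\mu$ on the edges $(i,j)$ under which no vertex has probability above its weight.

\emph{Making the curve independent of the slab.}
Call a left vertex \emph{heavy} if its probability is at least $1/(2rm)$, and put $C=\lceil r^\eps/4\rceil$. The other left vertices carry mass at most $1/2$. The heavy vertices of curves with fewer than $C$ of them carry at most $1/4$. A curve has mass at most $r/m$, so at least $m/(4r)$ curves have $C$ or more heavy slabs. Some $m/(4r2^r)$ of these curves share $C$ heavy slabs.

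Choose $i$ among these curves and $a$ among these slabs, uniformly and independently. Then draw $j$ from $\mu$ conditioned on $(i,a)$. This distribution is at most $8r^22^r\mu$ pointwise. If $v$ is the strip of $i$ and $\mathsf H$ denotes entropy, then
\[ \mathsf H(v\mid j)\ \ge\ \mathsf H(v,j)-\log m'\ \ge\ \eps\log r'-\log(8r^22^r)\ \ge\ \tfrac\eps2\log r'. \]

\emph{Choosing a scale.}
Let $r'$ be a power of a constant $q$, and write $v$ in base $q$. By the chain rule, some digit $D=D(i)$ has entropy at least $\frac\eps2\log q$ given $j$ and the more significant digits. Hence those digits have a value, of probability at least $\eps/(4r')$, conditioned on which $\mathsf H(D\mid j)\ge\frac\eps4\log q$. Condition on this value. Now $i$ is uniform on a set $X'$ and is still independent of $a$. The ratio $|X'|/m$ is bounded below independently of~$p$.

\emph{Two interleaving trials.}
Let $L$ be a constant, and take $q$ with $\frac\eps{16}\log q\ge1+\log L$. Draw a slab $a$. A \emph{trial} draws $j$ given $a$, and then draws $i_1,\dots,i_L$ independently given $j$. Each $i_l$ meets $U_j$, is uniform on $X'$, and is independent of $a$.

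With probability at least $\eps/8$, the chosen $j$ leaves $D$ with entropy at least $\frac\eps8\log q$. For such $j$, the digit avoids any $L$ prescribed values with probability at least $\eps/16$. By symmetry among the $i_l$, some sequence $D_1<\dots<D_L$ therefore occurs as $D(i_1),\dots,D(i_L)$ with probability at least $c=(\eps/16)^{L+1}q^{-L}$. Run a second, conditionally independent trial $j',i_1',\dots,i_L'$ in the same slab. By the Cauchy--Schwarz inequality, both trials produce this sequence with probability at least $c^2$.

Take a cutting with parameter $\eta$ for the curves of $X'$ and a parametrized family of upward closed sets that includes all the $U_j$. Let $\Psi$ be the union of all sets in the cell of $U_{j'}$. Choose $p$ so that $pm\le\eta|X'|$. Then $\Psi$ meets at most $2\eta|X'|$ curves of $X'$. We bound three bad events.
\begin{itemize}
\item Some $i_l$ meets $\Psi$. Since $i_l$ is independent of $j'$, this has probability at most $2L\eta$.
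\item Some $i_l'$ meets $U_j$. Similarly, this has probability at most $L\eta$.
\item Some $i_l'$ enters or leaves the union of the sets of some cell within slab $a$. A curve does so in only $\eta^{-O(1)}$ slabs, so this has probability at most $L\eta^{-O(1)}/C$.
\end{itemize}
Choose the constants in the order $L,q,\eta,r,r',p$, so that these probabilities sum to less than $c^2$. Fix an outcome in which both trials produce the sequence and no bad event occurs. Each $i_l'$ meets $U_{j'}\subseteq\Psi$, and so lies in $\Psi$ throughout the slab.

Project $U_j\setminus\Psi$ to the $(t,x)$-plane. The projection meets that of every $i_l$. It avoids that of every $i_l'$, because a point of $U_j$ with the same $(t,x)$ lies above $i_l'$ and hence in $\Psi$. The curves $i_1,i_2',i_3,i_4',\dots$ are in increasing order, so the projection has at least $L/2$ connected components. But its complexity is independent of all our constants. This is a contradiction for large $L$.
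\end{proof}

\subsection{Testing the Candidates}

For a candidate $(b,c,F)$, let $R$ be the convex region of all $s$ for which $z_{bc}(s)$ satisfies $F$. All triples involved are spanning, so $R\supseteq\Sigma$, and the two ends of the arc lie on $\partial R$. Let $W$ be the wedge of the arc. If the candidate shows that the arc is a fan, then $R\cap W=\Sigma\cap W$.

\begin{lemma}\label{lem:test}
Consider $N$ elementary arcs, each lying in a wedge, whose ends have norm at most $\lambda$. In $O^*(n^{3/2}+N)$ expected time, skipping $O^*(n^{3/2})$ of the arcs, we can decide for every candidate whether $R\cap W$ has a point of norm greater than $\lambda$.
\end{lemma}
\begin{proof}
Treat the candidates with the same $F$ together, and suppose by symmetry that $F$ is upper. Let $\Gamma$ be the open arc of the circle $|s|=\lambda$ inside $W$. The answer is yes iff $\Gamma$ meets the interior of $R$, that is, iff $z_{bc}(s)$ is strictly below the envelope of $F$ for some $s\in\Gamma$.

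In that case, $z_{bc}(s)$ is directly and strictly below a \emph{vertex} of the envelope for some $s\in\Gamma$. To see this, take a component of $\Gamma\cap\mathrm{int}\,R$. Its ends are on $\partial R$. If $z_{bc}$ stayed below one edge $a$, both ends would be on $\ell_{abc}$, with the component on the same side as the origin. This is impossible for an arc shorter than a semicircle.

Construct the 4-dimensional polyhedron of $F$ in $O(|F|^2)$ time~\cite{PS}. Project its 2-faces to the $s$-plane and intersect them with the circle. With a rational parameter $t$ for the circle, this gives $O(|F|^2)$ curves traced by the envelope vertices. Skip each wedge that has an endpoint of a curve in its interior.

Store the curves in a segment tree over the remaining wedges that have a candidate with this $F$. The curves at a node have a fixed $x$-order, given by their slopes. At each node apply Lemma~\ref{lem:compare} to these curves and the sets of points strictly above $z_{bc}(s)$, $s\in\Gamma$. A wedge has $O(1)$ candidates with a given $F$, so $O(1)$ calls per node suffice. The bounds follow from~(\ref{eq:blocks}).
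\end{proof}

\subsection{The Algorithm}

\begin{theorem}\label{thm:shadow}
Problem~\ref{shadow} can be solved in $O(n^{3/2+\eps})$ expected time.
\end{theorem}
\begin{proof}
We maintain a polygon $\Omega\supseteq\Sigma$, the best known point of $\Sigma\cap W_0$ with its norm $\lambda$, and a set of \emph{live} wedges that contain all better points. Initially $\lambda=0$, the polygon $\Omega$ is the bounding box of $\Sigma$, found by linear programming, and $W_0$ is split at its corners. While a wedge is live, do the following.
\begin{enumerate}
\item Perform a refinement step.
\item Find where the bounding rays of the live wedges hit $\partial\Sigma$, and update $\lambda$. Use these points as marks for Lemma~\ref{lem:chain}, and list the candidates. Discard each wedge whose two marks lie on $\partial\Omega$, since its arc is a segment.
\item Sample $\lceil\sqrt n\rceil$ live wedges. For each, and for each pair $b,c$ tight at its first mark, compute the polygon $\{s\in W_0: z_{bc}(s)\text{ satisfies }H\}$ in $O(n\log n)$ time. Update $\lambda$ with its vertices.
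\item Apply Lemma~\ref{lem:test}. Discard each wedge for which some candidate answers no.
\end{enumerate}
No better point is ever discarded, so the output is always correct.

Suppose that a round starts with $N$ wedges. Step~1 produces $O(N\log n)$ of them, and all but four of their arcs are elementary. A sampled fan lies in one of the polygons of Step~3. With high probability, therefore, only $O(N\log^2n/\sqrt n)$ fans still contain a point of norm above $\lambda$. Step~4 discards every other fan that it does not skip. By Theorem~\ref{thm:fan}, the round ends with
\[ O^*(n^{3/2})+O(N\log^2n/\sqrt n) \]
wedges, so $N$ stays $O^*(n^{3/2})$. By Lemma~\ref{lem:depth} there are $O(\log^3n)$ rounds, each taking $O^*(n^{3/2})$ expected time. In the unlikely event that one of these bounds fails, we restart.
\end{proof}

\begin{corollary}\label{cor:main}
The largest similar copy of a convex $k$-gon inside a convex $n$-gon can be found in $O(kn^{3/2+\eps})$ expected time.
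\end{corollary}
\begin{proof}
Put the origin in the interior of $Q$. For each edge of $Q$, the vertex of $sP$ that is extreme in its normal direction changes $k$ times as $s$ turns. Merge these $n$ lists of directions in $O(kn\log n)$ time, and divide the $s$-plane into $O(k)$ wedges with at most $n$ changes inside each. In one wedge, only $2n$ vertex--edge constraints are needed. Add the $2n$ constraints of two fixed vertices of $P$ to ensure boundedness, and apply Theorem~\ref{thm:shadow}.
\end{proof}

\section{A Conditional Lower Bound}

We first encode many configurations in a tiny range of orientations, and then reuse that construction at many rotations of $P$. The first step is in the spirit of deformed products~\cite{AZ}. The second spreads a large clique over the digits of a few indices, as in the lower bounds for Klee's measure problem~\cite{GK}.

Write $[q]=\{0,\dots,q-1\}$ and $u(\phi)=(\sin\phi,\cos\phi)$. Let $q\le q_0,q_1$ be large integers. For a sufficiently large constant $C$, put
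\[ \kappa=(q_0q_1)^{-C},\qquad\delta=\kappa^C,\qquad\sigma=\delta^C,\qquad\eta=\delta^2\kappa^2,\qquad\bar t=4qq_1. \]
The expressions $\OO(\kappa^e)$, $\OO(\delta^e)$, and $\OO(\sigma^e)$ hide a power of $q_0q_1$, $1/\kappa$, and $1/\delta$, respectively. The hidden exponent does not depend on $C$.

\subsection{A Gadget with Three Indices}

\begin{lemma}\label{lem:gadget}
There is an explicit system of $O(qq_1)$ inequalities in $(t,z)\in\R\times\R^2$ of the form
\[ \langle\pm u(\phi),z\rangle\le(t-\gamma)^2+\rho,\qquad\phi=\delta(a+\kappa b), \]
with integers $|a|\le10q$ and $b\in[q]$, and with $|\gamma|,|\rho|\le\delta^{-O(1)}$. The normals $u(0)$ and $-u(\pm10q\delta)$ occur. Some inequalities are \emph{named} $A_{il}$, $B_{jl}$, and $C_{ij}$, for $i\in[q_1]$ and $j,l\in[q]$, so that:
\begin{enumerate}
\item[(a)] For each $(i,j,l)$ there is a point with $t\in[0,\bar t]$ and $|z|\le1/\delta$ at which all slacks are at least $-\eta$, and all named inequalities other than $A_{il},B_{jl},C_{ij}$ have slack at least $300\eta$.
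\item[(b)] If $t\in[-2,\bar t+2]$ and all slacks at $(t,z)$ are at least $-3\eta$, then for some $(i,j,l)$ the slacks of $A_{il},B_{jl},C_{ij}$ are all at most $100\eta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider functions $f(x,t)=m_f^2t^2-m_fx+g_f(t)$ with $g_f$ affine, of two types:
\[ A_i:\ \ m_f=1,\ \ g_f=4(t-4qi)^2-4t^2;\qquad B_j:\ \ m_f=-1+\kappa j,\ \ g_f=\tfrac23\kappa j^3. \]
Substituting $x'=x+2t^2$ and subtracting $x'-t^2$ turns them into $4(t-4qi)^2-2x'$ and $\kappa(\frac23j^3-jx')+\kappa^2j^2t^2$.

At $t=\alpha:=4qi+j$, let $(x_\alpha,y_\alpha)$ be the point where the graphs of $A_i$ and $B_j$ cross. There $x'=2j^2+\OO(\kappa)$. Every other $A_{i'}$ is larger by at least $1$, and every other $B_{j'}$ is larger by $\frac23\kappa(j'-j)^2(j'+2j)+\OO(\kappa^2)$. Thus
\begin{equation}\label{eq:gap}
f(x_\alpha,\alpha)-y_\alpha\ge\kappa/2\qquad\text{for all }f\ne A_i,B_j.
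\end{equation}

Put $R=1/\kappa$ and $T=R+\alpha^2$, so that $x_\alpha=o(T)$. For each $\alpha$, define a local coordinate $\zeta$ by $t=\alpha+\frac\delta2\sqrt T\,\zeta$, and let
\[ z_\alpha(t)=\Bigl(\tfrac\delta2(x_\alpha+2T\zeta),\ \ R+t^2-(t-\alpha)^2+\tfrac{\delta^2}2(y_\alpha-\zeta x_\alpha)\Bigr). \]
This is affine in $t$. The \emph{window} of $\alpha$ is given by $-1\le\zeta\le3q-2$. The system has three groups of inequalities.
\begin{itemize}
\item For each $l$ and each $f=A_i$ or $B_j$, the inequality $A_{il}$ or $B_{jl}$ is
\[ \langle u(\delta(3l+m_f)),z\rangle\le R+t^2+\tfrac{\delta^2}2\bigl(g_f(t)-Rm_f^2\bigr). \]
\item For each $\alpha=4qi+j$, we include $\langle u(\pm10q\delta),z_\alpha(t)-z\rangle\le(t-\alpha)^2$. The one with the plus sign is~$C_{ij}$.
\item Writing $z_y$ for the second coordinate of $z$, we include $z_y\le R+t^2+\delta^{3/2}$. We also include $z_y\ge R+t^2-2(t-t_1)(t-t_2)$ for each component $(t_1,t_2)$ of $(-3,\bar t+3)$ minus the windows.
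\end{itemize}

The two inequalities of $\alpha$ are both tight at the \emph{apex} $z_\alpha(t)-(0,(t-\alpha)^2/\cos(10q\delta))$. For $\zeta=O(q)$, expanding the sine and cosine shows that the slack of the inequality of $(f,l)$ at the apex is
\begin{equation}\label{eq:slack}
\tfrac{\delta^2}2\bigl[f(x_\alpha,\alpha)-y_\alpha+Tw\,(w-2m_f+x_\alpha/T)\bigr]+\OO(\delta^3),\qquad w=\zeta-3l.
\end{equation}

For (a), take the apex of $\alpha=4qi+j$ at $\zeta=3l$. By (\ref{eq:slack}), $A_{il}$ and $B_{jl}$ have slack $\OO(\delta^3)$. The rest of the first group has slack $\Omega(\delta^2\kappa)$, by (\ref{eq:gap}) for the same $l$, and because $|w|\ge3$ for other $l$. The inequalities of $\alpha'\ne\alpha$ have slack $2(t-\alpha')^2+\OO(\delta)$. Those of the third group have slack $\Omega(\delta^{3/2})$.

For (b), the third group forces $t$ to be within $O(\delta^{3/2})$ of the window of some $\alpha=4qi+j$. Choose $l\in[q]$ with $|w|\le3/2$. Let $s_+,s_-$ be the slacks of the two inequalities of $\alpha$. The normal of an inequality $h$ in the first group is $\lambda_+u(10q\delta)+\lambda_-u(-10q\delta)$ with $\lambda_\pm\in[\frac13,\frac23]$. If $s_h$ is its slack, then $s_h+\lambda_+s_++\lambda_-s_-$ does not depend on $z$, and so equals (\ref{eq:slack}).

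Take $h\in\{A_{il},B_{jl}\}$ with $m_fw\ge0$. Then (\ref{eq:slack}) is at most $-\delta^2T|w|/5+o(\eta)$. Since all slacks are at least $-3\eta$, we get $\delta^2T|w|\le36\eta$ and $s_h,s_+\le16\eta$. For the other choice of $h$, (\ref{eq:slack}) is at most $2\delta^2T|w|+o(\eta)$, so its slack is at most $77\eta$.
\end{proof}

\subsection{Reusing the Gadget at Many Rotations}

\begin{theorem}\label{thm:lower}
Fix $\beta,\eps>0$, and assume the combinatorial clique hypothesis. No combinatorial algorithm solves Problem~\ref{prob}(i), for polygons with at most $k=n^\beta$ and $n$ vertices, in $O((kn\sqrt{\min\{k,n\}})^{1-\eps})$ time. This holds even for integer coordinates with $O(\log n)$ bits.
\end{theorem}
\begin{proof}
Take a loopless graph on $[N]$. Let $q=N^e$, $q_0=N^{e_0}$, and $q_1=N^{e_1}$, for constants with $e=\min\{e_0,e_1\}$. We test for a clique of size $K=3e+e_0+e_1$. Its vertices will be the base-$N$ digits of $(i,j,l)$ together with the entries of a vector $m\in[N]^{e+e_0}$.

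\emph{Rotations and tests.}
Put $\theta_m=\delta(a+\kappa b)$, where the $e$ digits of $a$ and the $e_0$ digits of $b$ in base $2N$ are the doubled entries of $m$. The \emph{digits} of any angle $\delta(a+\kappa b)$ are those of $a\bmod(2N)^e$ and $b\bmod(2N)^{e_0}$. Let $\Theta$ be the set of all sums $\phi_h+\theta_m$, where $h$ is an inequality of the gadget. Then $|\Theta|=O(qq_0)$, and its elements are at least $\delta\kappa$ apart.

The $p$th digits of $\phi_h+\theta_m$ and $\phi_h$ differ by $2m_p$ or $2m_p+1$ modulo $2N$, so they determine $m_p$. A \emph{test} prescribes the values of two digits. Number the $O(N^2)$ tests $c=1,2,\dots$, and let $c=0$ be a test that every angle passes.

For a named $h$ and $c\ge1$, the assumption that $\phi_h+\theta_m$ passes $c$ determines two entries of $m$. Call $(h,c)$ \emph{bad} if these entries, together with the digits of the two subscripts of $h$, do not form a clique. Any two of the indices $i,j,l$ occur together in a subscript. Hence $(i,j,l,m)$ is a $K$-clique iff there is no bad pair $(h,c)$ with $h\in\{A_{il},B_{jl},C_{ij}\}$ for which $\phi_h+\theta_m$ passes $c$.

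\emph{The polygons.}
Let $Q$ be the intersection of the strip $|x|\le10$ with the halfplanes
\[ \bigl\{v:\ \langle\pm u(\phi_h+c\sqrt\sigma-\sigma\gamma_h),v\rangle\le1+\tfrac{\sigma^2}2(\rho_h+d_c)\bigr\} \]
for all pairs $(h,0)$ and all bad pairs $(h,c)$. Here the sign is that of $h$, $d_0=2\eta$, and $d_c=-200\eta$ for $c\ge1$. Thus $Q$ contains $[-10,10]\times[-0.99,0.99]$ and lies in $|y|\le1.01$.

Let $P$ be the convex hull of the following points and their negatives:
\begin{itemize}
\item the points $u(\varphi+c\sqrt\sigma)$, for all $\varphi\in\Theta$ and all tests $c$ that $\varphi$ passes;
\item the point $(9,0)$;
\item for each component $(\theta',\theta'')$ of $(-0.15,0.15)\setminus\bigcup_m(\theta_m+\sigma[-1,\bar t+1])$, a \emph{guard} with polar angle $-(\theta'+\theta'')/2$ and norm $10/\cos((\theta''-\theta')/2)$.
\end{itemize}

Rotate $P$ by $\theta_m+\sigma t$ and translate it by $\frac{\sigma^2}2z$, where $|t|,|z|\le\delta^{-O(1)}$. The \emph{partner} of the halfplane $(h,c)$ is $\pm u(\phi_h+\theta_m+c\sqrt\sigma)$. It is one of our points iff $\phi_h+\theta_m$ passes $c$. After the rotation it makes an angle $\sigma(t-\gamma_h)$ with the normal, so its clearance from the boundary line is
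\begin{equation}\label{eq:clear}
\tfrac{\sigma^2}2\bigl(\text{slack of $h$ at }(t,z)+d_c+\OO(\sqrt\sigma)\bigr).
\end{equation}
Every other point on the unit circle that we listed makes an angle of at least $\sqrt\sigma/2$ with the normal, and has clearance $\Omega(\sigma)$.

\emph{From a clique to a placement.}
Given a clique $(i,j,l,m)$, use the point $(t,z)$ of Lemma~\ref{lem:gadget}(a). For every partner that is present, (\ref{eq:clear}) exceeds $\sigma^3$. The guards and $\pm(9,0)$ land in $|y|<0.9$. The rotation is at least $\sigma$ away from each interval $(\theta',\theta'')$, whose length is $\Omega(\delta\kappa)$, so the guards have $|x|\le10-\Omega(\sigma\delta\kappa)$. Hence $P$ fits with clearance $\sigma^3$.

\emph{From a placement to a clique.}
Suppose that a placement violates no halfplane by more than $\sigma^3$. By central symmetry and the points $\pm(9,0)$, we may take its rotation $\theta$ to satisfy $|\theta|<0.12$. If $\theta$ were at least $\sigma$ deep inside an interval $(\theta',\theta'')$, its two guards would be $20+\Omega(\sigma^2)$ apart horizontally. Thus $\theta=\theta_m+\sigma t$ for some $m$ and $t\in[-2,\bar t+2]$.

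Write the translation as $\frac{\sigma^2}2z$. The halfplanes $(h,0)$ with normals near $u(0)$ and $-u(\pm10q\delta)$, applied to their partners, give $|z|\le\delta^{-O(1)}$. So (\ref{eq:clear}) applies, and all slacks are at least $-3\eta$. Take $(i,j,l)$ from Lemma~\ref{lem:gadget}(b). A bad pair for one of its three inequalities, with its partner present, would force a slack of at least $199\eta$. Therefore $(i,j,l,m)$ is a clique.

\emph{Size.}
Since $Q$ is bounded and contains a disk of constant radius, we can approximate both polygons within Hausdorff distance $\sigma^4$ by convex polygons on a grid of spacing $\sigma^5$. By the margins above, this preserves the answer. Scaling gives integers with $O(\log N)$ bits. The polygons have $O(N^{e+e_0+2})$ and $O(N^{e+e_1+2})$ vertices, and can be built in time near-linear in these bounds.

For any large $e$, choose $e_0,e_1$ with $e+e_0=\beta(e+e_1)+O(1)$. We may then take $k=n^\beta$ with $kn\sqrt{\min\{k,n\}}=O(N^{K+O(1)})$, where the $O(1)$ term depends only on $\beta$. For large enough $e$, the supposed algorithm would detect $K$-cliques in $O(N^{K-1})$ time.
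\end{proof}

\section{Final Remarks}

Our bounds match for $k\ge n$. For $k<n$ a gap remains between $k^{3/2}n$ and $kn^{3/2}$, and for small $k$ the algorithm of~\cite{CH} is faster than ours. Theorem~\ref{thm:lower} is conditional and does not cover algebraic algorithms, which might go below exponent $5/2$.

The constants in Lemma~\ref{lem:compare} grow very quickly as $\eps$ decreases. It would be interesting to replace $n^\eps$ by a polylogarithmic factor, both there and in Theorem~\ref{thm:fan}.

\end{document}
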